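\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Zb}{\overline{\mathbf Z}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ad}{\mathrm{ad}^0}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Whittaker periods and non-vanishing modulo $p$]{Optimality of Whittaker periods and non-vanishing modulo $p$ of critical values for $\GL_3\times\GL_2$}
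\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67, Secondary 11F33, 11F75, 11F80}

\begin{document}

\begin{abstract}
Let $\pi$ be a cohomological cuspidal automorphic representation of $\GL_3$ over $\Q$, not necessarily self-dual. Divide the critical values of the Rankin--Selberg $L$-functions of $\pi$ and varying elliptic newforms by the periods coming from integral cohomology. Under explicit conditions on a prime $p$, we prove that the $p$-adic valuations of these numbers have infimum zero. In particular infinitely many of them are not divisible by $p$, and the Whittaker period of $\pi$ is optimal. More generally, a linear combination of cuspidal classes is $p$-integral if and only if its critical values are.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A critical value of an $L$-function becomes an arithmetic quantity only after a period has been chosen. Deligne's conjecture \cite{del79} prescribes the period up to an algebraic factor. Congruences, $\mu$-invariants and the Bloch--Kato formula require more, namely a period which is correct up to a $p$-adic unit. For a cohomological cuspidal representation of $\GL_n$ with $n\geq3$ no motive is available in general, and the natural candidate is the {\em Whittaker period} normalized by integral cohomology. In this article we prove for $n=3$ that this candidate cannot be improved: it is the greatest common divisor of the critical values.

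Rationality of critical values for $\GL_n\times\GL_{n-1}$ with respect to Whittaker periods is the subject of work of Mahnkopf \cite{mah98,mah05}, Raghuram and Shahidi \cite{rs08,rag16}, Sun \cite{sun17}, and Li, Liu and Sun \cite{lls24}. For $n=3$, Hara and Namikawa \cite{hn} computed the archimedean integrals exactly. Thus one period serves for all weights and critical points, as is needed for congruences and for the $p$-adic $L$-functions of \cite{jan}. With Miyazaki \cite{hmn}, they went on to prove uniform integrality of the normalized values over totally imaginary fields. Such results bound valuations from below. They leave open the possibility that all normalized values share a common power of $p$, in which case the period would be the wrong one.

For $\GL_2$ this possibility is excluded by theorems of Stevens \cite{ste85} and of Ash and Stevens \cite{as86}, which Namikawa \cite{nam12} extended to imaginary quadratic fields. Later results on non-vanishing modulo $p$, such as \cite{vat03,hsi14,kwo}, also concern twists of forms on $\GL_2$. Ricoul \cite[Introduction]{ric} points to the absence of results of Cornut--Vatsal type beyond $\GL_2$ as an obstacle to integral period relations. We know of no earlier theorem which excludes a common divisor, at a prescribed prime, for the Whittaker period of $\GL_n$ with $n\geq3$.

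To state the results, we adopt the normalizations of \cite{hn}. Fix integers $l_2$, $l_3$ and $m$ such that
\begin{equation}\label{eq:crit}
 1\leq l_2<l_3,\qquad l_3\in2\Z,\qquad \max\{l_2,\,l_3/2\}<m\leq\min\{l_3,\,l_2+l_3/2\},
\end{equation}
and fix $\delta_3\in\{0,1\}$. We consider cuspidal automorphic representations $\pi$ of $\GL_3(\A)$ and $\sigma$ of $\GL_2(\A)$ with
\begin{equation}\label{eq:infty}
 \pi_\infty\cong\mathrm{Ind}\bigl(D_{\nu_3,l_3}\boxtimes\mathrm{sgn}^{\delta_3}|\cdot|^{\nu_3}\bigr),\quad \sigma_\infty\cong D_{\nu_2,l_2},\qquad \nu_3=1-\frac{l_3}2,\quad\nu_2=\frac{1-l_2}2 .
\end{equation}
Here $D_{\nu,l}$ is the unitary discrete series of weight $l+1$ twisted by $|\det|^\nu$. Every cohomological cuspidal representation of $\GL_3(\A)$ has this form up to a twist, and the $\sigma$ correspond to the newforms of weight $l_2+1$. Let $\Lambda(s,\pi\times\sigma)$ be the complete $L$-function $L(s-\frac32,\pi\times\sigma)$. The integers $m$ in \eqref{eq:crit} are exactly its critical points. Throughout, $\pm$ denotes the sign $(-1)^{m+\delta_3+l_3/2}$.

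The Eichler--Shimura maps of \cite{hn} attach cohomology classes $\delta(\pi)$ and $\delta^\pm(\sigma)$ to the Whittaker-normalized new vectors. Fix a prime $p$ and an isomorphism $\C\cong\overline\Q_p$. The periods $\Omega_\pi$ and $\Omega^\pm_\sigma$ are defined, up to $p$-adic units, by requiring $\delta(\pi)/\Omega_\pi$ and $\delta^\pm(\sigma)/\Omega_\sigma^\pm$ to be primitive integral classes (Section~\ref{sec:periods}). Write $\bar\rho_\pi$ for the semisimple mod $p$ Galois representation of $\pi$, and $\mathcal S(Np)$ for the set of all $\sigma$ as above whose conductor is prime to $Np$.

\begin{thm}[$=$ Corollary~\ref{cor:opt}]\label{thm:A}
Let $\pi$ have conductor $N$. Suppose that $p\geq17$, $p>l_3$, $p\nmid N$ and that $\bar\rho_\pi$ is irreducible. Then
\[
 \inf_{\sigma\in\mathcal S(Np)}\ \ord_p\left(\frac{\Lambda(m,\pi\times\sigma)}{\Omega_\pi\Omega^\pm_\sigma}\right)=0 .
\]
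More precisely, for every $\varepsilon>0$ the valuation lies in $[0,\varepsilon)$ for infinitely many $\sigma$.
\end{thm}

No self-duality, ordinarity or regularity of the weight is assumed. The weight of $\sigma$ and the point $m$ are prescribed, and $m$ may be the central point. A single non-zero value is of course a unit outside some unspecified finite set of primes. The content of the theorem is that it applies at a given prime.

Theorem~\ref{thm:A} is a special case of the next statement, which does for $\GL_3$ what the $q$-expansion principle does for modular forms. Critical values take the place of Fourier coefficients.

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:B}
Let $\pi_1,\dots,\pi_h$ satisfy the hypotheses of Theorem~\ref{thm:A}, with the same archimedean component, and let $N$ be the least common multiple of their conductors. For $a_1,\dots,a_h\in\C$, the class $\sum_ia_i\delta(\pi_i)$ is $p$-integral if and only if the number $\sum_ia_i\Lambda(m,\pi_i\times\sigma)/\Omega_\sigma^\pm$ is $p$-integral for every $\sigma\in\mathcal S(Np)$.
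\end{thm}

It follows that congruences between the critical values of two representations force congruences between their cohomology classes, and hence between their Hecke eigenvalues (Corollary~\ref{cor:cong}).

Let us explain the strategy. The critical values are the values, on eigenclasses, of a linear form $\lambda$ on the cohomology of a modular curve. This form is obtained by restricting the class on $\GL_3$. The first step is topological. We show that every interior class of degree $2$ on a principal congruence subgroup of $\SL_3(\Z)$, with arbitrary constant coefficients, is detected by a modular curve of prime level in a prescribed congruence position (Theorem~\ref{thm:gen}). This gives $\lambda\not\equiv0$ modulo the maximal ideal.

For $\GL_2\times\GL_1$ the proof would end here, because one can arrange that the group of twisting characters has order prime to $p$. The Hecke algebra of a modular curve, however, is not semisimple modulo $p$. A primitive linear form may therefore be divisible by $p$ on every eigenclass. The second step removes this difficulty. We add Taylor--Wiles primes to the level, chosen so that the Euler factors in the norm relations for $\lambda$ are units. After patching, $\lambda$ becomes a power series which is non-zero modulo $p$. Such a series has small valuation at suitable points with highly ramified nebentypus, and these points are newforms.

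Several ideas are borrowed. The first step rests on the modular symbols of Ash and Rudolph \cite{ar79}, and its use of Dirichlet's theorem is modelled on \cite{ste85,as86}. Test vectors obtained by unipotent averaging occur in \cite{mah98,bkl20}. Patching is due to Taylor and Wiles \cite{tw95} and to Diamond \cite{dia97}, and Dimitrov \cite{dim13} used the resulting freeness to view modular symbols as elements of deformation rings. Kriz and Nordentoft \cite{kn} used primes $r\equiv1\pmod p$ with invertible Euler factors to propagate non-vanishing among Dirichlet twists. In Section~\ref{sec:main} a non-abelian deformation space replaces their group of characters.

\

The article is arranged in the following way. Section~\ref{sec:not} fixes notation. Section~\ref{sec:coh} describes the integral cohomology and defines the periods. In Section~\ref{sec:cup} we extend the cup product formula of \cite{hn} to ramified $\sigma$. Section~\ref{sec:gen} contains the topological theorem, and Section~\ref{sec:seed} applies it to the linear form $\lambda$. The main theorem is proved in Section~\ref{sec:main}, except for a lemma of commutative algebra which is deferred to Appendix~\ref{sec:app}.

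\

We close with two limitations. We obtain valuations arbitrarily close to $0$, but we do not prove that some value is exactly a $p$-adic unit. Also, the method is confined to $\GL_3$ over $\Q$. It needs the lowest cuspidal degree to be the degree of the Ash--Rudolph symbols, and this fails in higher rank and over larger fields.

\section{Notation}\label{sec:not}

Let $\A$ be the ad\`ele ring of $\Q$, and $\A^p$ the ring of finite ad\`eles away from $p$. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=\exp(2\pi\sqrt{-1}x)$. Let $K_n(M)\subset\GL_n(\widehat\Z)$ be the group of matrices whose last row is congruent to $(0,\dots,0,1)$ modulo $M$. For $g\in\GL_2$ and a column vector $\beta={}^{\rm t}(\beta_1,\beta_2)$, put
\[
 \iota(g)=\begin{pmatrix}g&0\\0&1\end{pmatrix},\qquad u(\beta)=\begin{pmatrix}1_2&\beta\\0&1\end{pmatrix}.
\]

We identify $\C$ with $\overline\Q_p$ and normalize $\ord_p(p)=1$. We let $\cO\subset\Zb$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. It will be enlarged finitely many times without comment. A bar over a class denotes its reduction modulo $\varpi$. We write $G_F$ for the absolute Galois group of a field $F$, $\Frob_\ell$ for a geometric Frobenius element, and $\omega$ for the mod $p$ cyclotomic character. Irreducible always means absolutely irreducible.

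\section{Integral cohomology and periods}\label{sec:coh}

In this section we list our hypotheses and put integral structures on the objects of \cite{hn}.

\subsection{Galois representations}

The integers $l_2,l_3,m,\delta_3$ are fixed, and $\pi,\sigma$ always satisfy \eqref{eq:infty}. By \cite{hltt16,sch15} there is a continuous semisimple representation $\rho_\pi\colon G_\Q\to\GL_3(\cO)$, unramified at the primes $\ell\neq p$ where $\pi$ is unramified, such that at these primes
\[
 L(s-1,\pi_\ell)^{-1}=P_{\pi,\ell}(\ell^{-s}),\qquad P_{\pi,\ell}(X)=\det(1-X\rho_\pi(\Frob_\ell)).
\]
Likewise $\rho_\sigma$ denotes Deligne's representation, with $L$-function $L(s-\frac12,\sigma)$. It is compatible with the local Langlands correspondence away from $p$ \cite{car86}.

Let $N$ be a multiple of the conductor of $\pi$. We work under the following conditions.
\begin{enumerate}[label=(H\arabic*)]
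\item\label{H1} $p\geq7$, $p>l_3$ and $p\nmid N$.
\item\label{H2} $\bar\rho_\pi$ is irreducible.
\item\label{H3} There is $\gamma\in G_\Q$ such that $\bar\rho_\pi(\gamma)$ is scalar and $\omega(\gamma)^2\neq1$.
\end{enumerate}

\begin{lem}\label{lem:H3}
If $p\geq17$, then {\rm\ref{H2}} implies {\rm\ref{H3}}.
\end{lem}

\begin{proof}
Let $G$ be the projective image of $\bar\rho_\pi$. By \cite[Theorems 1.1 and 7.1]{blo67}, $G$ has a non-abelian simple normal subgroup of index at most $3$, or is one of the Hessian groups of order $36$, $72$, $216$, or is imprimitive. The Hessian groups have abelianizations of order at most $4$. In the imprimitive case, the elements which permute the three coordinate lines cyclically have order $3$ and generate a subgroup of index at most $2$. Hence every cyclic quotient of $G$ has order at most $6$. The image under $\omega$ of the kernel of $G_\Q\to G$ therefore has order at least $(p-1)/6>2$.
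\end{proof}

\subsection{Local systems}

Put $w=l_3/2-1$. In the notation of \cite[Section 3]{hn}, set
\[
 V_3=L^{(3)}(w,w,w;\cO),\qquad V_2=L^{(2)}(l_2-1,m-l_2-1;\cO),\qquad V_2'=L^{(2)}(l_2-1,0;\cO).
\]
Thus $V_3$ is a lattice in the representation of $\GL_3$ of highest weight $(2w,w,0)$, while $V_2'=\mathrm{Sym}^{l_2-1}\cO^2$ and $V_2=V_2'\otimes\det^{m-l_2-1}$. Let $\nabla\colon V_3\to V_2$ be the $\GL_2$-equivariant differential operator of \cite[Section 3.3]{hn}. Condition \ref{H1} has three consequences.
\begin{itemize}
\item The standard pairing $V_2\times V_2'\to\det^{m-2}$ is perfect, since $p>l_2-1$.
\item The map $\nabla$ is non-zero modulo $\varpi$, by \cite[Lemmas 5.3 (ii) and 6.1]{hn}.
\item The $\SL_3(\F_p)$-module $V_3\otimes\F$ is irreducible. Indeed $2w+2\leq p$, so the highest weight lies in the closure of the lowest alcove. Now apply \cite[II.5.6]{jtz03} and Steinberg's restriction theorem.
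\end{itemize}

For an open compact level $K$ whose $p$-component lies in $\GL_n(\Z_p)$, put
\[
 Y^{(n)}_K=\GL_n(\Q)\backslash\GL_n(\A)/\R_{>0}\mathrm{SO}_n(\R)K,\qquad \mathcal Y_K=\GL_2(\Q)\backslash\GL_2(\A)/\mathrm{SO}_2(\R)K\cong Y^{(2)}_K\times\R_{>0}.
\]
Every point has a representative with $p$-component in $\GL_n(\Z_p)$. Hence the actions of $\GL_n(\Z_{(p)})$ on $V_3$, $V_2$, $V_2'$ define local systems of $\cO$-modules, which we denote by the same letters. The finite stabilizers have order prime to $p$. Unless we say otherwise, the $p$-component of $K$ is $\GL_n(\Z_p)$.

\subsection{Modular symbols and periods}\label{sec:periods}

Let $\mathcal T$ be the Tits building of $\Q^3$, that is, the incidence graph of lines and planes, and put $\St=H_1(\mathcal T,\Z)$. For non-zero $v,v'\in\Q^3$, let $\{v,v'\}$ be the path from $\Q v$ to $\Q v'$ through $\Q v+\Q v'$. It is zero if $\Q v=\Q v'$. Put
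\[
 [v_1,v_2,v_3]=\{v_1,v_2\}+\{v_2,v_3\}+\{v_3,v_1\}\in\St .
\]
This symbol is alternating, vanishes on linearly dependent triples, and satisfies
\begin{equation}\label{eq:cocycle}
 [v_1,v_2,v_3]-[v_0,v_2,v_3]+[v_0,v_1,v_3]-[v_0,v_1,v_2]=0 .
\end{equation}

The Borel--Serre boundary of the symmetric space $X$ of $\SL_3(\R)$ has the homotopy type of $\mathcal T$, compatibly with the group action \cite{bs73}. Hence, for an $\cO$-algebra $A$, a class $c\in H^2_c(Y^{(3)}_K,V_3\otimes A)$ is the same thing as a map
\[
 \Phi_c\colon\St\times\bigl(\GL_3(\A^p)\times\GL_3(\Z_p)\bigr)/K\longrightarrow V_3\otimes A
\]
which is additive in the first variable and satisfies
\begin{equation}\label{eq:equiv}
 \Phi_c(\gamma x,\gamma g)=\gamma\,\Phi_c(x,g)\qquad\text{for }\gamma\in\GL_3(\Z_{(p)}),\ \det\gamma>0 .
\end{equation}
Up to a universal sign, $\Phi_c([v_1,v_2,v_3],g)$ is the value of $c$ on the image of $F\times\{g\}$, where $F\subset X$ is the maximal flat attached to the three lines \cite{ar79}. This description shows that pullback to a deeper level is injective on $H^2_c$ for every $A$.

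Let $\cH(A)$ be the direct limit of these groups over the levels away from $p$. It is a smooth representation of $\GL_3(\A^p)$. The module $\cH(\cO)$ is torsion free, and $\cH(\cO)/\varpi$ injects into $\cH(\F)$. For $0\neq c\in\cH(\C)$ we put
\[
 \ord_p(c)=\max\{\ord_p(a)\mid a\in\C^\times,\ a^{-1}c\in\cH(\Zb)\}.
\]

We fix the archimedean Whittaker functions and the Eichler--Shimura maps as in \cite[Sections 5.3 and 7.1]{hn}. A vector $W$ in the $\psi$-Whittaker model of $\pi_{\rm fin}$, spherical at $p$, then gives a rapidly decreasing closed form. By \cite{bor81} it defines a class $\delta(W)\in\cH(\C)$, and $\delta$ commutes with $\GL_3(\A^p)$. Similarly, a vector $W'$ in the $\psi^{-1}$-Whittaker model of $\sigma_{\rm fin}$ gives two classes $\delta^+(W')$ and $\delta^-(W')$ of degree $1$. They lie in the two eigenspaces of $\diag(-1,1)\in\GL_2(\R)$. We write $\delta(\pi)$ and $\delta^\pm(\sigma)$ when $W$ and $W'$ are the new vectors with value $1$ at the identity.

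We choose $\Omega_\pi\in\C^\times$ with $\ord_p(\delta(\pi)/\Omega_\pi)=0$. For $M$ prime to $p$, put
\[
 H(M)=H^1(Y^{(2)}_{K_2(M)},V_2').
\]
If $\sigma$ has conductor $M$, we choose $\Omega^\pm_\sigma$ so that $\delta^\pm(\sigma)/\Omega^\pm_\sigma$ is a primitive element of the image of $H(M)\otimes\Zb$ in $H(M)\otimes\C$. When $\bar\rho_\sigma$ is irreducible, as it is for all the forms constructed below, this is the usual canonical period (cf.\ \cite{vat99}).

\section{Cup products and zeta integrals at ramified places}\label{sec:cup}

In \cite{hn} the representation $\sigma$ is unramified at all finite places. Here we allow any conductor prime to $Np$, using test vectors which do not depend on $\pi$.

\subsection{The cup product pairing}

The embedding $\iota$ induces proper maps from the spaces $\mathcal Y$ to the spaces $Y^{(3)}$. We obtain a $\GL_2(\A^p)$-equivariant map
\[
 \res=\nabla\circ\iota^*\colon\cH(A)\longrightarrow\varinjlim_K H^2_c(\mathcal Y_K,V_2\otimes A).
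\]
If $c$ is fixed by $\iota(K)$, then $\res(c)$ is defined at level $K$. Let $e_3$ be the third standard basis vector. For independent $a,b\in\Q^2\times\{0\}$, the flat attached to $a,b,e_3$ is the image under $\iota$ of the product of a geodesic with $\R_{>0}$. Therefore
\begin{equation}\label{eq:detect}
 \nabla\Phi_c([a,b,e_3],1)\neq0\quad\Longrightarrow\quad\res(c)\neq0 .
\end{equation}

The local system $\det^{m-2}$ is trivialized by $(|\det g|_\A/\det g_\infty)^{m-2}$, which is a $p$-adic unit when $g_p\in\GL_2(\Z_p)$. Cup product and integration over the three-dimensional orbifold $\mathcal Y_K$ thus give a pairing
\[
 \langle\ ,\ \rangle_K\colon H^2_c(\mathcal Y_K,V_2\otimes A)\times H^1(Y^{(2)}_K,V_2'\otimes A)\longrightarrow A .
\]
It is perfect for $A=\F$ by Poincar\'e duality. For local Whittaker functions put
\[
 Z_\ell(s,W_\ell,W'_\ell)=\int_{\mathrm N_2(\Q_\ell)\backslash\GL_2(\Q_\ell)}W_\ell(\iota(g))W'_\ell(g)|\det g|^{s-2}\,dg,
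\]
where $\mathrm N_2$ is the upper unipotent subgroup and the groups of $\Z_\ell$-points have volume $1$. The archimedean computation of Hara and Namikawa reads as follows.

\begin{prop}[{\cite[Corollary 6.4 and the proof of Theorem 7.2]{hn}}]\label{prop:HN}
Let $K\subset\GL_2(\widehat\Z)$, let $W=\bigotimes W_\ell$ be fixed by $\iota(K)$, and let $W'=\bigotimes W'_\ell$ be fixed by $K$. Then $\langle\res\delta(W),\delta^\mp(W')\rangle_K=0$ and
\[
 \langle\res\delta(W),\delta^\pm(W')\rangle_K=C\,[\GL_2(\widehat\Z):K]\,\Bigl(\Lambda_\infty(s,\pi\times\sigma)\prod_\ell Z_\ell(s,W_\ell,W'_\ell)\Bigr)\Big|_{s=m},
\]
where the value is taken after analytic continuation. The constant $C$ depends only on $l_2,l_3,m,\delta_3$. Up to a power of $2$ and a fourth root of unity, it equals $\binom{w}{m-w-2}\binom{w}{w+l_2+1-m}$.
\end{prop}

In particular $C$ is a $p$-adic unit.

\subsection{Birch lemma}

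Let $M$ be prime to $Np$. On vectors fixed by $K_3(N)$ we define the operator
\[
 \mathbf e_M=M^{-2}\sum_{\beta\in(M^{-1}\widehat\Z/\widehat\Z)^2}\psi(-\beta_2)\,u(\beta),
\]
with representatives $\beta$ supported at the primes dividing $M$. It is the product of its local components, and its coefficients lie in $\Z[M^{-1},\mu_M]$. Since $\iota(g)u(\beta)=u(g\beta)\iota(g)$, its image is fixed by $\iota(K_2(M))$. The same identity shows that, for $\ell\mid M$ and a spherical Whittaker function $W_\ell$,
\begin{equation}\label{eq:trunc}
 (\mathbf e_MW_\ell)(\iota(g))=\begin{cases}W_\ell(\iota(g))&\text{if the last row of $g$ lies in }(0,1)+M\Z_\ell^2,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $c\in\cH(\C)$ fixed by $K_3(N)$, define a linear form on $H(M)\otimes\C$ by
\[
 \lambda_{c,M}(\eta)=\langle\res(\mathbf e_Mc),\eta\rangle_{K_2(M)} .
\]
If $c\in\cH(\cO)$, then $\lambda_{c,M}$ maps $H(M)$ into the unramified extension $\cO[\mu_M]$ of $\cO$.

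\begin{prop}\label{prop:birch}
Let $\sigma\in\mathcal S(Np)$ have conductor $M$.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $\lambda_{\delta(\pi),M}(\delta^\pm(\sigma))=C\Lambda(m,\pi\times\sigma)$ and $\lambda_{\delta(\pi),M}(\delta^\mp(\sigma))=0$.
\item Let $Q$ be squarefree and prime to $MNp$. For $r\mid Q$ write $L(s-\frac12,\sigma_r)^{-1}=(1-\alpha_rr^{-s})(1-\alpha'_rr^{-s})$, and let $\mathrm V_r$ be $r^{-1}$ times the translation by $\diag(r^{-1},1)\in\GL_2(\Q_r)$. Then
\[
 \lambda_{\delta(\pi),MQ}\Bigl(\prod_{r\mid Q}(1-\alpha'_r\mathrm V_r)\,\delta^\pm(\sigma)\Bigr)=C\Lambda(m,\pi\times\sigma)\prod_{r\mid Q}P_{\pi,r}(\alpha'_rr^{-m}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:HN}, with $Q=1$ for (i). If $\ell\nmid MQ$, then $\sigma_\ell$ is unramified and the local integral is the $L$-factor, by the defining property of the essential vector \cite{jpss81}.

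Let $\ell\mid MQ$ and write $P_{\pi,\ell}(X)^{-1}=\sum_{n\geq0}A_nX^n$. By \cite{shin76}, $W_\ell(\diag(\ell^n,1,1))$ equals $\ell^{-n}A_n$ for $n\geq0$ and vanishes for $n<0$. The vector $W'_\ell$ satisfies $W'_\ell(\diag(\ell^n,1))=\ell^{-n}\alpha_\ell^n$ for $n\geq0$. Here, for $\ell\mid M$, the number $\alpha_\ell$ (possibly zero) is defined by $L(s-\frac12,\sigma_\ell)^{-1}=1-\alpha_\ell\ell^{-s}$.

Let $K_\ell$ be the $\ell$-component of $K_2(MQ)$. The set occurring in \eqref{eq:trunc} is the disjoint union of the sets $\mathrm N_2(\Q_\ell)\diag(\ell^n,1)K_\ell$ for $n\in\Z$. Their volumes in the quotient are $\ell^n\mathrm{vol}(K_\ell)$. Hence
\[
 Z_\ell(s,\mathbf e_{MQ}W_\ell,W'_\ell)=\mathrm{vol}(K_\ell)\sum_{n\geq0}A_n\alpha_\ell^n\ell^{-ns}=\mathrm{vol}(K_\ell)\,P_{\pi,\ell}(\alpha_\ell\ell^{-s})^{-1}.
\]
The volumes cancel the index in Proposition~\ref{prop:HN}. For $\ell\mid M$ the remaining factor is the $L$-factor, because $\pi_\ell$ is unramified. For $\ell\mid Q$ it is the $L$-factor multiplied by $P_{\pi,\ell}(\alpha'_\ell\ell^{-s})$.
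\end{proof}

\section{Modular symbols of prime level}\label{sec:gen}

This section is independent of automorphic forms. Let $D\geq4$ be even and let $\Gamma=\Gamma(D)\subset\SL_3(\Z)$ be the principal congruence subgroup. For any abelian group $A$ we have $H^2_c(\Gamma\backslash X,A)=\Hom_\Gamma(\St,A)$.

\begin{thm}\label{thm:gen}
Suppose that $\Phi\in\Hom_\Gamma(\St,A)$ has non-zero image in $H^2(\Gamma,A)$, and let $s\in(\Z/D)^\times$. Then there are infinitely many primes $q\equiv s\pmod D$ for which
\[
 \Phi\bigl([a,b,{}^{\rm t}(Dx,Dy,q)]\bigr)\neq0
\]
for some $x,y\in\Z$ and some non-zero $a,b\in\Q^2\times\{0\}$.
\end{thm}

Let $\mathcal B$ be the set of primitive vectors in $\Z^3$ which are congruent to ${}^{\rm t}(0,0,s)$ modulo $D$.

\begin{lem}\label{lem:open}
There are $v_1,v_2,v_3\in\mathcal B$ with $\Phi([v_1,v_2,v_3])\neq0$.
\end{lem}

\begin{proof}
Let $\mathcal T'\subset\mathcal T$ be the full subgraph on the lines $\Q v$ with $v\in\mathcal B$ and the planes spanned by two of them. It is connected and stable under $\Gamma$. Every closed path in $\mathcal T'$ has the form $\sum_i\{v_i,v_{i+1}\}=\sum_i[v_1,v_i,v_{i+1}]$, with $v_i\in\mathcal B$ and cyclic indices. So if the lemma fails, $\Phi$ vanishes on $H_1(\mathcal T',\Z)$.

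For a connected $\Gamma$-graph $\mathcal G$, the mapping cone of $\mathcal G\to\mathrm{pt}$ has reduced homology only in degree $2$. Hence the relative equivariant cohomology $H^2_\Gamma(\mathrm{pt},\mathcal G;A)$ equals $\Hom_\Gamma(H_1(\mathcal G,\Z),A)$, functorially in $\mathcal G$. By \cite{bs73}, the map $H^2_c(\Gamma\backslash X,A)\to H^2(\Gamma,A)$ is the composite
\[
 H^2_\Gamma(\mathrm{pt},\mathcal T;A)\longrightarrow H^2_\Gamma(\mathrm{pt},\mathcal T';A)\longrightarrow H^2_\Gamma(\mathrm{pt};A).
\]
The first arrow would kill $\Phi$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Take $v_1,v_2,v_3$ as in Lemma~\ref{lem:open}, and let $z$ be the product of their third coordinates. It is prime to $D$, hence odd. The projective line over a field of odd order has at least four points. We can therefore choose a primitive $a\in\Z^2\times\{0\}$ which is proportional to no $v_i$ modulo any prime dividing $z$. Then $a$ and $v_i$ are linearly independent modulo every prime. By \eqref{eq:cocycle} with $v_0=a$, there are two vectors $v,v'$ among the $v_i$ such that
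\begin{equation}\label{eq:avv}
 \Phi([a,v,v'])\neq0 .
\end{equation}
In particular $a,v,v'$ are linearly independent over $\Q$.

Let $\mathcal F$ be the set of integral row vectors $\varphi\equiv(0,0,1)\pmod D$ with $\varphi a=0$. It contains $(0,0,1)$. The map $\varphi\mapsto(\varphi v,\varphi v')$ sends $\mathcal F$ onto a coset of a subgroup of finite index in $\Z^2$. This subgroup contains $D'\Z^2$ for some multiple $D'$ of $D$.

We claim that there is $\varphi_0\in\mathcal F$ such that $\varphi_0v$ and $\varphi_0v'$ are prime to $D'$. At the primes dividing $D$ this is automatic. For another prime $\ell$, the reduction of $\varphi$ runs over the plane dual to $\F_\ell^3/\F_\ell a$. Since $v$ and $v'$ are non-zero in this quotient, only two lines of the plane are forbidden, and two lines never cover a plane. The Chinese remainder theorem proves the claim.

Now let $q\equiv\varphi_0v$ and $q'\equiv\varphi_0v'\pmod{D'}$ be distinct primes. By Dirichlet's theorem they can be taken arbitrarily large, and both are congruent to $s$ modulo $D$. There is $\varphi\in\mathcal F$ with $\varphi v=q$ and $\varphi v'=q'$, and such a $\varphi$ is primitive. Put $b=q'v-qv'$. Then $\varphi b=0$ and $[b,v,v']=0$, so \eqref{eq:cocycle} gives
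\[
 [a,v,v']=[a,b,v']-[a,b,v].
\]
By \eqref{eq:avv}, after possibly exchanging $(v,q)$ and $(v',q')$, we have $\Phi([a,b,v])\neq0$. Since $\varphi$ is primitive and congruent to $(0,0,1)$ modulo $D$, it is the last row of some $\gamma\in\Gamma$. Then $\gamma a$ and $\gamma b$ lie in $\Q^2\times\{0\}$, and $\gamma v={}^{\rm t}(Dx,Dy,q)$ for some integers $x,y$. The $\Gamma$-invariance of $\Phi$ finishes the proof.
\end{proof}

\section{Non-vanishing of the cup product modulo $p$}\label{sec:seed}

From now on $\pi_1,\dots,\pi_h$ are representations as in \eqref{eq:infty}, of conductors dividing $N$, each satisfying \ref{H1}--\ref{H3}. We fix a class
\[
 c=\sum_{i=1}^ha_i\delta(\pi_i)\in\cH(\cO)\qquad\text{with }\bar c\neq0 .
\]
We shall find a level $M=t^2q$ at which $\lambda_{c,M}$ takes a unit value. The prime $t$ keeps us away from Eisenstein classes, and the prime $q$ comes from Theorem~\ref{thm:gen}.

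\subsection{A supercuspidal type}

Let $t\nmid2Np$ be a prime with $t^2\not\equiv1\pmod p$. Put $K'=\diag(t,1)^{-1}\GL_2(\Z_t)\diag(t,1)$, and let $\kappa\colon K'\to\GL_2(\F_t)$ be conjugation by $\diag(t,1)$ followed by reduction. The group $K'$ has pro-order prime to $p$, and it contains the $t$-component $K_t$ of $K_2(t^2)$. Choose a cuspidal irreducible representation $\tau$ of $\GL_2(\F_t)$ such that
\begin{equation}\label{eq:parity}
 \tau(-1)=(-1)^{l_2}.
\end{equation}
Both signs occur among cuspidal representations, so this is possible. Let
\[
 \mathbf e_\tau=\dim\tau\int_{K'}\tr\tau(\kappa(g)^{-1})\,g\,dg\qquad(\mathrm{vol}(K')=1)
\]
be the corresponding idempotent. It has coefficients in $\cO$ and commutes with $K'$. It acts on representations of $\GL_3(\Q_t)$ through $\iota$.

\begin{lem}\label{lem:type}
The prime $t$ can be chosen so that $\mathbf e_\tau\mathbf e_{t^2}\bar c\neq0$.
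\end{lem}

\begin{proof}
The spherical Hecke algebra away from $Np$ acts on $c$ through a finite $\cO$-algebra, whose maximal ideals correspond to the $\bar\rho_{\pi_i}$. So there is a Hecke operator $T$ such that $T\bar c$ is a non-zero eigenvector with the eigenvalues of some $\bar\rho_{\pi_i}$. By \ref{H3} and Chebotarev's theorem, we can choose $t$ outside the finitely many primes involved in $T$, with $t^2\not\equiv1\pmod p$ and $\bar\rho_{\pi_i}(\Frob_t)$ scalar. It is enough to prove that $\mathbf e_\tau\mathbf e_{t^2}T\bar c\neq0$.

The $\overline\F_p[\GL_3(\Q_t)]$-module generated by $T\bar c$ has an irreducible quotient $\Pi$, and the image of $T\bar c$ in $\Pi$ is a non-zero spherical vector. Hence $\Pi$ embeds in an unramified principal series. By the choice of $t$, this is the normalized induction of three equal characters. Since $t\neq1$ in $\F_p$, that representation is irreducible; see \cite{vig98} and \cite[Section 7]{ms14}. So $\Pi$ is a full principal series and has a Whittaker model. Let $W$ be the Whittaker function of the spherical vector. The recursion of \cite{shin76} involves only division by powers of $t$ and by the central eigenvalue, and it determines $W$ from $W(1)$. Thus $W(1)\neq0$.

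Formula \eqref{eq:trunc} holds over $\overline\F_p$. It shows that the function $g\mapsto(\mathbf e_{t^2}W)(\iota(g))$ on $K'$ is supported on the cosets $\left(\begin{smallmatrix}1&x/t\\0&1\end{smallmatrix}\right)K_t$ with $x\in\F_t$, where it takes the value $\psi_t(x/t)W(1)$. We have $\kappa(K_t)=\{\diag(y,1)\mid y\in\F_t^\times\}$ and $\dim\tau=t-1$. Therefore
\[
 (\mathbf e_\tau\mathbf e_{t^2}W)(1)=\frac{W(1)}{[K':K_t]}\sum_{x\in\F_t}\sum_{y\in\F_t^\times}\psi_t(x/t)\,\tr\tau\left(\begin{pmatrix}y&x\\0&1\end{pmatrix}^{-1}\right).
\]
The character of $\tau$ vanishes on the terms with $y\neq1$. For $y=1$ it equals $t-1$ if $x=0$, and $-1$ otherwise. The double sum is therefore $t$, which is non-zero.
\end{proof}

\subsection{Choice of the level}

Fix $t$ as in Lemma~\ref{lem:type} and put $c'=\mathbf e_\tau\mathbf e_{t^2}c$.

\begin{lem}\label{lem:q}
There are infinitely many primes $q\equiv t\pmod{4Np}$ with $\res(\mathbf e_q\bar c')\neq0$.
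\end{lem}

\begin{proof}
Choose a multiple $D_0$ of $4Nt$, prime to $p$, such that $c'$ has principal level $D_0$, and put $D=pD_0$. The pullback of $\bar c'$ to principal level $D$ is non-zero. By \ref{H2}, it is supported at non-Eisenstein maximal ideals of the Hecke algebra away from $D$. At such ideals the boundary cohomology vanishes \cite[Theorem 4.2]{nt16}. Hence this pullback has non-zero image in ordinary cohomology on some connected component.

The components are represented by the elements $g_0=\iota(\diag(y,1))$ with $y\in\prod_{\ell\mid D}\Z_\ell^\times$. Since $c'$ has level $\GL_3(\Z_p)$ at $p$, we may take $y_p=1$. So, for such a $g_0$, the $\Gamma(D_0)$-equivariant map $\Phi=\Phi_{g_0\bar c'}(\,\cdot\,,1)$ has non-zero image in
\[
 H^2(\Gamma(D),V_3\otimes\F)=H^2(\Gamma(D),\F)\otimes_\cO V_3 .
\]
This image is invariant under $\Gamma(D_0)/\Gamma(D)=\SL_3(\F_p)$. Since $V_3\otimes\F$ is irreducible, no non-zero linear form on $V_3\otimes\F$ kills the image. Take a non-zero linear form which factors through $\nabla$, and apply Theorem~\ref{thm:gen} with a unit $s\equiv t\pmod{4Np}$. For infinitely many $q$ we obtain
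\[
 \nabla\Phi\bigl(u(\beta)[a,b,e_3]\bigr)\neq0,\qquad\beta={}^{\rm t}(Dx/q,Dy/q).
\]
The matrix $u(\beta)$ is congruent to $1$ modulo $D$ and is integral away from $q$. Let $u(-\beta)_q$ denote its inverse placed at $q$. By \eqref{eq:equiv} and \eqref{eq:detect}, $\res(u(-\beta)_q\,g_0\bar c')\neq0$. By the equivariance of $\res$, we get $\res(u(-\beta)_q\,\bar c')\neq0$.

For a row vector $\xi\in\F_q^2$ put $\mathbf e_{q,\xi}=q^{-2}\sum_{\beta'}\psi_q(-\xi\beta')u(\beta')$, where $\beta'$ runs over $(q^{-1}\Z_q/\Z_q)^2$. By Fourier inversion, $\res(\mathbf e_{q,\xi}\bar c')\neq0$ for some $\xi$.

We show that $\xi\neq0$. The central element $-1\in\GL_2(\A^p)$ acts on the target of $\res$ as $-1$ acts on $V_2$, that is, by $(-1)^{l_2-1}$. The class $\res(\mathbf e_{q,0}\bar c')$ is fixed by $\GL_2(\Z_\ell)$ for all $\ell\neq t,p$. So by \eqref{eq:parity} the same element acts on it by $(-1)^{l_2}$, and this class vanishes.

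Hence $\xi=(0,1)k$ with $k\in\GL_2(\Z_q)$. Then $\mathbf e_{q,\xi}\bar c'=\iota(k)^{-1}\mathbf e_q\bar c'$, and the lemma follows.
\end{proof}

We let the usual operators $T_\ell$ and $S_\ell$, for $\ell\nmid MNp$, act on $H(M)$. On the classes attached to $\sigma$, the polynomial $X^2-T_\ell X+\ell S_\ell$ is the characteristic polynomial of $\rho_\sigma(\Frob_\ell)$.

\begin{prop}\label{prop:seed}
Let $q\neq t$ be as in Lemma~\ref{lem:q} and put $M=t^2q$. There is a cuspidal $\sigma_0$ of conductor $M$ whose maximal ideal $\mathfrak n$ and residual representation $\bar\rho=\bar\rho_{\sigma_0}$ have the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Inertia at $t$ acts on $\bar\rho$ through two distinct non-trivial characters, whose eigenlines are exchanged by Frobenius. Inertia at $q$ acts through $1\oplus\chi$ with $\chi\neq1$, and Frobenius preserves both eigenlines.
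\item $\bar\rho|_{G_F}$ is irreducible for every finite Galois extension $F/\Q$ unramified outside $Np\infty$.
\item $H(M)_{\mathfrak n}\otimes\C$ is spanned by the classes of newforms of conductor $M$, and $\lambda_{c,M}$ takes a unit value on $H(M)^\pm_{\mathfrak n}$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:q} says that $\mathbf e_\tau\res(\mathbf e_M\bar c)\neq0$. Since the modular curve is open, $H(M)$ surjects onto the cohomology with coefficients in $V_2'\otimes\F$. By duality, $\lambda_{c,M}$ takes a unit value on $\mathbf e_{\tau^\vee}H(M)$, and hence on $\mathbf e_{\tau^\vee}H(M)_{\mathfrak n}$ for some $\mathfrak n$. This module is then not torsion. So it contains a Hecke eigensystem of characteristic zero whose component at $t$ contains $\tau^\vee$. That component is supercuspidal of depth zero, and the eigensystem belongs to a cuspidal $\sigma_0$ of conductor dividing $M$.

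On $-1$, the central character of $\sigma_0$ has the value $(-1)^{l_2+1}$ at $\infty$ and $(-1)^{l_2}$ at $t$. It is therefore ramified at $q$. Thus $\sigma_{0,q}$ is a principal series induced from one unramified and one tamely ramified character. By \cite{car86}, $\rho_{\sigma_0}$ has the shape described in (i). The inertial characters have orders dividing $t^2-1$ and $q-1$. These are prime to $p$, since $q\equiv t\pmod p$. So (i) persists after reduction. In particular $\bar\rho$ is irreducible.

For (ii), note that $G_F$ contains the inertia groups at $t$ and $q$. If $\bar\rho|_{G_F}$ were reducible, it would be a sum of two distinct characters. The stabilizer of the two eigenlines would define a quadratic field $F_0\subset F$. By (i), $t$ would be inert in $F_0$ and $q$ would split. This is impossible, because the conductor of $F_0$ divides $4Np$ and $q\equiv t\pmod{4Np}$.

By (i), every $\sigma$ with $\bar\rho_\sigma\cong\bar\rho$ has conductor divisible by $t^2q$. This gives the first assertion of (iii). Proposition~\ref{prop:birch}~(i) now shows that $\lambda_{c,M}$ vanishes on $H(M)^\mp_{\mathfrak n}$, which gives the second.
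\end{proof}

\section{Valuations of critical values}\label{sec:main}

We keep $c$, $M$, $\mathfrak n$ and $\bar\rho$ as in Proposition~\ref{prop:seed}. It remains to pass from a unit value of $\lambda_{c,M}$ on an arbitrary class to a value of small valuation on a newform.

\subsection{Taylor--Wiles primes}\label{sec:TW}

Choose $B\geq1$ such that $p^{B-1}a_i\delta(\pi_i)\in\cH(\cO)$ for all $i$. Let $L$ be the compositum of $\Q(\mu_{p^B})$ and the fields cut out by the $\rho_{\pi_i}$ modulo $p^B$. It is a finite Galois extension of $\Q$, unramified outside $Np\infty$. We call a prime $r\nmid MNp$ {\em admissible of level $n$} if it splits completely in $L(\mu_{p^n})$ and $\bar\rho(\Frob_r)$ has distinct eigenvalues $\bar\alpha_r,\bar\alpha'_r$. We assume that $\F$ contains all eigenvalues of the elements in the image of $\bar\rho$. We always label the eigenvalues so that
\begin{equation}\label{eq:label}
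 \bar\alpha'_r\neq1 .
\end{equation}

Let $Q$ be a product of distinct admissible primes, possibly $1$, and let $\Delta_Q$ be the $p$-part of $(\Z/Q)^\times$. Let $H_Q$ be the localization of $H(MQ)^\pm$ at the ideal generated by $\mathfrak n$ (omitting the operators at $Q$) and by lifts of the $U_r-\bar\alpha_r$ for $r\mid Q$. Let $\T_Q\subset\mathrm{End}_\cO(H_Q)$ be generated by the $T_\ell$ and $S_\ell$ with $\ell\nmid MQNp$. It contains the diamond operators, so it is an $\cO[\Delta_Q]$-algebra. Let $R_Q$ be the universal ring for the deformations of $\bar\rho$ which have determinant $\det\rho_{\sigma_0}$, are unramified outside $MQp$, and are Fontaine--Laffaille at $p$. The last condition makes sense because $l_2\leq p-2$.

We use two standard facts from the Taylor--Wiles method; see \cite{ddt95} and \cite[Section 3]{dia97}, and \cite[Section 3]{dfg04} for higher weight.
\begin{enumerate}[label=(\alph*)]
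\item\label{TWa} $H_Q$ is free over $\cO[\Delta_Q]$, of rank equal to the $\cO$-rank of $H_1=H(M)^\pm_{\mathfrak n}$.
\item\label{TWb} $\T_Q$ is a quotient of $R_Q$.
\end{enumerate}
For \ref{TWa}, recall that $(\Z/Q)^\times$ acts freely on the modular curve and that the localized cohomology is concentrated in degree $1$. Moreover no form in $H_Q$ is Steinberg at $r$, since $\bar\alpha_r\neq\bar\alpha'_r$. For \ref{TWb}, one twists the Galois representation over $\T_Q$ by the inverse square root of the $p$-part of its nebentypus. This character can be read off from the inertia groups at $Q$, so the resulting map $R_Q\to\T_Q$ is onto.

Because of the splitting condition in $L$, we give the choice of primes in detail.

\begin{lem}\label{lem:TW}
There is $d\geq1$ with the following property. For every $n\geq1$ there is a product $Q_n$ of $d$ distinct admissible primes of level $n$ such that $R_{Q_n}$ is a quotient of $\cO[[x_1,\dots,x_d]]$.
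\end{lem}

\begin{proof}
Write $\ad=\ad\bar\rho$. By Proposition~\ref{prop:seed}~(i), the inertia invariants of $\ad(1)$ at $t$ and at $q$ are lines, on which Frobenius acts by $-t^{-1}$ and $q^{-1}$ respectively. So $\ad(1)$ has no local invariants at these primes, and they contribute $0$ to Wiles's formula \cite[Section 2.3]{ddt95}. The prime $p$ contributes $1$, the infinite place $-1$, and each $r\mid Q$ contributes $1$. The global terms vanish by Proposition~\ref{prop:seed}~(ii). Hence the relative tangent space of $R_Q$ has dimension $\#\{r\mid Q\}+\dim\mathrm{Sel}_Q$. Here $\mathrm{Sel}_1\subset H^1(\Q,\ad(1))$ is the dual Selmer group, and $\mathrm{Sel}_Q$ consists of the classes in $\mathrm{Sel}_1$ which are locally trivial at all $r\mid Q$.

Put $d=\max\{1,\dim\mathrm{Sel}_1\}$. It suffices to show that every non-zero class $x\in H^1(\Q,\ad(1))$ is locally non-trivial at infinitely many admissible primes of level $n$. Let $F=L(\mu_{p^n})$ and $G=\bar\rho(G_F)$, and let $F'/F$ be the extension cut out by $\bar\rho$. The group $G$ is irreducible and $p\geq7$. By \cite{ghtt12}, $H^0(G,\ad)=H^1(G,\ad)=0$, and the semisimple elements of $G$ span the matrix algebra. So $H^1(\mathrm{Gal}(F'/\Q),\ad(1))=0$, and $x(\gamma')\neq0$ for some $\gamma'\in G_{F'}$.

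Choose $\gamma\in G_F$ with $\bar\rho(\gamma)$ semisimple and $\tr(\bar\rho(\gamma)x(\gamma'))\neq0$. Since $x(\gamma')$ has trace zero, $\bar\rho(\gamma)$ has distinct eigenvalues. The linear form $Y\mapsto\tr(\bar\rho(\gamma)Y)$ kills $(\gamma-1)\ad$, and $x(\gamma'\gamma)=x(\gamma')+x(\gamma)$. Therefore $x(\gamma)$ or $x(\gamma'\gamma)$ lies outside $(\gamma-1)\ad$. Chebotarev's theorem, applied to $\gamma$ or $\gamma'\gamma$, provides the primes.
\end{proof}

The next lemma is the reason for the splitting condition and for \eqref{eq:label}.

\begin{lem}\label{lem:norm}
For every product $Q$ of distinct admissible primes, $\lambda_{c,MQ}$ takes a unit value on $H_Q^{\Delta_Q}$.
\end{lem}

\begin{proof}
For $r\mid Q$, Hensel's lemma gives a root $A'_r\in\T_1$ of $X^2-T_rX+rS_r$ which lifts $\bar\alpha'_r$. Define
\[
 j=\prod_{r\mid Q}(1-\mathrm V_rA'_r)\colon H_1\longrightarrow H(MQ)^\pm_{\mathfrak n},
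\]
where in each term of the expanded product the $A'_r$ are applied first. This map is integral, and its target is torsion free. It sends the class of a newform to the stabilization on which each $U_r$ acts by the root lifting $\bar\alpha_r$. So its image lies in $H_Q^{\Delta_Q}$. By Propositions~\ref{prop:birch} and \ref{prop:seed}~(iii),
\[
 \lambda_{\delta(\pi_i),MQ}\circ j=\lambda_{\delta(\pi_i),M}\circ\prod_{r\mid Q}P_{\pi_i,r}(r^{-m}A'_r)\qquad\text{on }H_1 .
\]
Since $r$ splits in $L$, we have $P_{\pi_i,r}(r^{-m}X)\equiv(1-X)^3\pmod{p^B}$. Also $p^{B-1}a_i\lambda_{\delta(\pi_i),M}$ is integral. Multiplying by $a_i$ and summing over $i$, we find
\[
 \lambda_{c,MQ}\circ j\equiv\lambda_{c,M}\circ\prod_{r\mid Q}(1-A'_r)^3\pmod p .
\]
By \eqref{eq:label} the product is a unit of $\T_1$. Now apply Proposition~\ref{prop:seed}~(iii).
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
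Let $\pi_1,\dots,\pi_h$ be cuspidal representations as in \eqref{eq:infty}, of conductors dividing $N$, each satisfying {\rm\ref{H1}--\ref{H3}}. Let $c=\sum_ia_i\delta(\pi_i)$ be non-zero, with $a_i\in\C$. For $\sigma\in\mathcal S(Np)$ put
\[
 \mathcal L(\sigma)=\sum_{i=1}^ha_i\frac{\Lambda(m,\pi_i\times\sigma)}{\Omega^\pm_\sigma}.
\]
Then $\ord_p\mathcal L(\sigma)\geq\ord_p(c)$ for every $\sigma$. For every $\varepsilon>0$ there are infinitely many $\sigma$ with $\ord_p\mathcal L(\sigma)<\ord_p(c)+\varepsilon$.
\end{thm}

\begin{proof}
After scaling, $\ord_p(c)=0$. If $\sigma$ has conductor $M'$, then Proposition~\ref{prop:birch}~(i) gives
\begin{equation}\label{eq:Lsigma}
 C\,\mathcal L(\sigma)=\lambda_{c,M'}\bigl(\delta^\pm(\sigma)/\Omega^\pm_\sigma\bigr).
\end{equation}
The right-hand side is integral and $C$ is a unit, which proves the first assertion.

For the second, fix $M=t^2q$ as in Proposition~\ref{prop:seed} and take $Q_n$ as in Lemma~\ref{lem:TW}. The ring $\cO$ is not enlarged from now on. Put $\cO_n=\cO[\mu_{MQ_n}]$, an unramified extension of $\cO$. By Lemma~\ref{lem:norm} there is $b_n\in\cO_n$ such that
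\[
 \lambda_n=\mathrm{Tr}_{\cO_n/\cO}\circ(b_n\lambda_{c,MQ_n})\in\mathsf M_n:=\Hom_\cO(H_{Q_n},\cO)
\]
takes a unit value on $H_{Q_n}^{\Delta_{Q_n}}$. Let $\mathfrak m_n$ be the maximal ideal of $\cO[\Delta_{Q_n}]$. The elements of $\mathfrak m_n\mathsf M_n$ are divisible by $\varpi$ on $H_{Q_n}^{\Delta_{Q_n}}$, so $\lambda_n\notin\mathfrak m_n\mathsf M_n$. By \ref{TWa}, \ref{TWb} and Lemma~\ref{lem:TW}, the data $(\Delta_{Q_n},\T_{Q_n},\mathsf M_n,\lambda_n)$ satisfy the hypotheses of Lemma~\ref{lem:patch}.

That lemma gives an index $n$ and a $\T_{Q_n}$-eigenvector $\eta\in H_{Q_n}\otimes\Zb$ with $\ord_p\lambda_n(\eta)<\varepsilon$, whose nebentypus is ramified at every $r\mid Q_n$. Extend each $s\in\mathrm{Gal}(\cO_n/\cO)$ to $\Zb$, and let it act on the second factor of $H_{Q_n}\otimes\Zb$. Then
\[
 \lambda_n(\eta)=\sum_ss\bigl(b_n\lambda_{c,MQ_n}(s^{-1}\eta)\bigr).
\]
Replacing $\eta$ by a suitable conjugate $s^{-1}\eta$, we may assume that $\ord_p\lambda_{c,MQ_n}(\eta)<\varepsilon$.

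The eigenvector $\eta$ belongs to a cuspidal $\sigma$ with $\bar\rho_\sigma\cong\bar\rho$, whose conductor divides $MQ_n$. This conductor is divisible by $M$ by Proposition~\ref{prop:seed}~(i), and by $Q_n$ because of the nebentypus. So it equals $MQ_n$. By multiplicity one, $\eta=z\,\delta^\pm(\sigma)/\Omega^\pm_\sigma$, and $z\in\Zb$ since $\eta$ is integral. Now \eqref{eq:Lsigma} gives $\ord_p\mathcal L(\sigma)<\varepsilon$. The conductor of $\sigma$ is divisible by $q$, and there are infinitely many choices of $q$. So there are infinitely many such $\sigma$.
\end{proof}

Together with Lemma~\ref{lem:H3}, this proves Theorem~\ref{thm:B}.

\subsection{Optimality and congruences}

Write $\Lambda^{\rm alg}(m,\pi\times\sigma)=\Lambda(m,\pi\times\sigma)/(\Omega_\pi\Omega^\pm_\sigma)$.

\begin{cor}\label{cor:opt}
Suppose that $\pi$ satisfies {\rm\ref{H1}} and {\rm\ref{H2}}, and that $p\geq17$ or {\rm\ref{H3}} holds. Then $\Lambda^{\rm alg}(m,\pi\times\sigma)\in\Zb$ for all $\sigma\in\mathcal S(Np)$, and for every $\varepsilon>0$ infinitely many of these numbers have valuation less than $\varepsilon$. Consequently, for $\Omega\in\C^\times$, the numbers $\Lambda(m,\pi\times\sigma)/(\Omega\,\Omega^\pm_\sigma)$ are all $p$-integral if and only if $\Omega_\pi/\Omega\in\Zb$.
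\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $c=\delta(\pi)/\Omega_\pi$, using Lemma~\ref{lem:H3}.
\end{proof}

Thus the critical values determine $\Omega_\pi$ up to a $p$-adic unit, and the answer is the same for every pair $(l_2,m)$ in \eqref{eq:crit}.

\begin{cor}\label{cor:cong}
Let $\pi$ and $\pi'$ satisfy the hypotheses of Theorem~\ref{thm:main}, and let $0\neq a\in\Zb$. For given choices of $\Omega_\pi$ and $\Omega_{\pi'}$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\delta(\pi)/\Omega_\pi\equiv\delta(\pi')/\Omega_{\pi'}\pmod{a\cH(\Zb)}$;
\item $\Lambda^{\rm alg}(m,\pi\times\sigma)\equiv\Lambda^{\rm alg}(m,\pi'\times\sigma)\pmod a$ for all but finitely many $\sigma\in\mathcal S(Np)$.
\end{enumerate}
If they hold, then $P_{\pi,\ell}\equiv P_{\pi',\ell}\pmod a$ for all $\ell\nmid Np$. Moreover the congruence in {\rm(ii)} then holds, without exception, for every pair $(l_2,m)$ satisfying \eqref{eq:crit}.
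\end{cor}

\begin{proof}
The equivalence is Theorem~\ref{thm:main} for the difference of the two classes. The last assertion follows because (i) does not involve $l_2$ or $m$. If a Hecke operator has eigenvalues $\theta$ and $\theta'$ on the two classes, then (i) gives $(\theta-\theta')\delta(\pi)/\Omega_\pi\in a\cH(\Zb)$. Since $\delta(\pi)/\Omega_\pi$ is primitive, $\theta\equiv\theta'\pmod a$.
\end{proof}

\appendix

\section{A patching lemma for linear forms}\label{sec:app}

We prove here the algebraic statement used in Theorem~\ref{thm:main}.

\begin{lem}\label{lem:patch}
Fix $d\geq1$. Suppose that for every $n\geq1$ we are given
\begin{itemize}
\item a product $\Delta_n$ of $d$ cyclic $p$-groups, each of order at least $p^n$;
\item a finite local $\cO[\Delta_n]$-algebra $\T_n$ and a surjection $\cO[[x_1,\dots,x_d]]\to\T_n$ of $\cO$-algebras;
\item a $\T_n$-module $\mathsf M_n$ which is free over $\cO[\Delta_n]$, of rank bounded independently of $n$;
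\item an element $\lambda_n\in\mathsf M_n\setminus\mathfrak m_n\mathsf M_n$, where $\mathfrak m_n$ is the maximal ideal of $\cO[\Delta_n]$.
\end{itemize}
Then for every $\varepsilon>0$ there are an index $n$, an $\cO$-algebra map $\theta\colon\T_n\to\Zb$ which is non-trivial on each of the $d$ factors of $\Delta_n$, and a $\theta$-linear map $\eta\colon\mathsf M_n\to\Zb$ such that $\ord_p\eta(\lambda_n)<\varepsilon$.
\end{lem}

\begin{proof}
We use Brochard's theorem \cite[Theorem 1.1]{bro17}. It states that if $R\to R'$ is a local map of Artin local rings and the embedding dimension of $R'$ is at most that of $R$, then every $R$-flat $R'$-module is $R'$-flat. Applied to $\F[\Delta_n]\to\T_n/\varpi$, it shows that $\mathsf M_n/\varpi$ is free over $\T_n/\varpi$. Since $\mathsf M_n$ is flat over $\cO$, it is free over $\T_n$. So $\T_n$ is a direct summand of $\mathsf M_n$, and is free of bounded rank over $\cO[\Delta_n]$. Choose a coordinate $\phi_n\colon\mathsf M_n\to\T_n$ such that $z_n=\phi_n(\lambda_n)\notin\mathfrak m_n\T_n$. Let $\mathrm N_n\in\cO[\Delta_n]$ be the norm of $z_n$.

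Present $\cO[\Delta_n]$ as a quotient of $\cO[[y_1,\dots,y_d]]$, with $1+y_i$ generating the $i$-th factor. Put $S=\F[[y_1,\dots,y_d]]$ and $\mathfrak a=(y_1,\dots,y_d)$. For $j\leq p^n$, the ring $\T_n/(\varpi,\mathfrak a^j)$ is a free $S/\mathfrak a^j$-algebra of bounded rank. It comes with a surjection from $\F[[x_1,\dots,x_d]]$ and with the element $z_n$. For each $j$ there are only finitely many such data up to isomorphism, and they have no non-trivial automorphisms. After passing to a subsequence, we may assume that for each $j$ they are independent of $n$ for large $n$.

The inverse limit over $j$ is a non-zero finite free $S$-algebra $\T_\infty$, together with a surjection $\F[[x_1,\dots,x_d]]\to\T_\infty$ and an element $z_\infty\neq0$. Since $\T_\infty$ has dimension $d$, the surjection is an isomorphism. Thus $\T_\infty$ is a domain, and the norm $\mathrm N_\infty\in S$ of $z_\infty$ is non-zero. For each $j$ we have
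\begin{equation}\label{eq:approx}
 \mathrm N_n\equiv\mathrm N_\infty\pmod{(\varpi,\mathfrak a^j)}\qquad\text{for large $n$ in the subsequence}.
\end{equation}

Let $y_1^{k_1}\cdots y_d^{k_d}$ be the lexicographically smallest monomial occurring in $\mathrm N_\infty$. Choose successively non-trivial roots of unity $\zeta_1,\dots,\zeta_d$ of $p$-power order such that the numbers $w_i=\ord_p(\zeta_i-1)$ satisfy
\[
 w_i>\sum_{i'>i}k_{i'}w_{i'}\quad(1\leq i\leq d),\qquad w_0:=\sum_{i=1}^dk_iw_i<\min\{\varepsilon,\ord_p\varpi\}.
\]
At the point $y_i=\zeta_i-1$, every lexicographically larger monomial has valuation greater than $w_0$. Choose $j$ with $j\min_{1\leq i\leq d}w_i>w_0$. Then choose $n$ so large that \eqref{eq:approx} holds and that $1+y_i\mapsto\zeta_i$ defines a character $\xi$ of $\Delta_n$. It follows that $\ord_p\xi(\mathrm N_n)=w_0<\varepsilon$.

Finally, $\xi(\mathrm N_n)$ is the determinant of $z_n$ on $\T_n\otimes_{\cO[\Delta_n],\xi}\overline\Q_p$. It is therefore a non-empty product of the numbers $\theta(z_n)\in\Zb$, where $\theta$ runs with multiplicities over the extensions of $\xi$ to $\T_n$. Each of them has valuation less than $\varepsilon$. Take any such $\theta$ and put $\eta=\theta\circ\phi_n$.
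\end{proof}

\end{document}
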